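\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\OP}[1]{\operatorname{#1}}
\newcommand{\GL}{\OP{GL}}
\newcommand{\GU}{\OP{GU}}
\newcommand{\U}{\OP{U}}
\newcommand{\AI}{\OP{AI}}
\newcommand{\As}{\OP{As}}
\newcommand{\Ad}{\OP{Ad}}
\newcommand{\Sym}{\OP{Sym}}
\newcommand{\Gal}{\OP{Gal}}
\newcommand{\Aut}{\OP{Aut}}
\newcommand{\Ind}{\OP{Ind}}
\newcommand{\HT}{\OP{HT}}
\newcommand{\Frob}{\OP{Frob}}
\newcommand{\Norm}{\OP{Norm}}
\newcommand{\tr}{\OP{tr}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
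\newcommand{\barQp}{\overline{\mathbf{Q}}_p}

\begin{document}

\title[Partial weight one in mixed signature]{Automorphic forms of partial weight one on $\GL_2$ over fields of mixed signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patrikis has conjectured that the infinity type of an algebraic cuspidal automorphic representation descends to the maximal CM subfield of the base field. We prove cases of this conjecture in irregular weight. In particular, over a complex cubic field, an algebraic cusp form on $\GL_2$ which is a limit of discrete series at the real place must have weight one at the complex place. We prove a similar statement for quadratic extensions of totally real fields of mixed signature.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Weil \cite{W}, the infinity type of an algebraic Hecke character of a number field $E$ comes from the largest subfield $E_{cm}\subset E$ that is CM or totally real. In \cite[section 2.4]{P}, Patrikis conjectures the same for algebraic cuspidal automorphic representations of $\GL_n$. He proves it for regular representations, using Clozel's theorem \cite{Cl} that $\Aut(\C)$ acts on these through Betti cohomology. Irregular representations do not contribute to Betti cohomology, and as far as we know no restriction of this kind has been proved for them. The purpose of this paper is to prove the conjecture for a class of irregular representations.

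We first fix some terminology. Let $\pi$ be an automorphic representation of $\GL_n(\A_E)$, and let $j:E\hookrightarrow\C$ be an embedding, with associated place $w$. Use $j$ to identify $\overline{E}_w$ with $\C$. The restriction to $\C^\times$ of the $L$-parameter of $\pi_w$ is a sum of characters $z^{a_m}\overline{z}^{\,b_m}$. We denote by $I_j(\pi)$ the multi-set $\{a_1,\dots,a_n\}$, and call its elements the exponents. We call $\pi$ \emph{algebraic} if its exponents, for all $j$, lie all in $\Z$ or all in $\frac12+\Z$. The conjecture says that, for $\pi$ cuspidal and algebraic, $I_j(\pi)$ depends only on $j|_{E_{cm}}$. (In \cite{P} it is formulated over totally imaginary fields, to which one passes by quadratic base change.)

For $n=2$ the \emph{weight} of an algebraic cuspidal $\pi$ at $w$ is the integer $1+|a_1-a_2|$. Over a totally real field of degree at least two there are forms of partial weight one, i.e. of weight one at some but not all places. Over a complex cubic field, such as $\Q(\sqrt[3]{2})$, the conjecture predicts that there are none. Our first result is the following.

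\begin{theorem}\label{cubic}
Let $E$ be a cubic field with one real and one complex place. Let $\pi$ be an algebraic cuspidal automorphic representation of $\GL_2(\A_E)$ whose real component is, up to twist, a limit of discrete series. Then $\pi$ has weight one at the complex place.
\end{theorem}

Forms with weight one at both places do occur, for instance as base changes of classical forms of weight one. There is a companion statement for quadratic extensions.

\begin{theorem}\label{quadratic}
Let $E$ be a quadratic extension of a totally real field $F$, having both real and complex places. Let $\pi$ be an algebraic cuspidal automorphic representation of $\GL_2(\A_E)$ whose real components are, up to twist, discrete series or limits of discrete series. Suppose that $\pi$ has weight one at some place. Then there is a real place $v$ of $F$ such that $\pi$ has weight one at every place above $v$.
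\end{theorem}

For example, over $\Q(\sqrt[4]{2})$ no such $\pi$ has weight one at one real place and weight greater than one at the other two places. Neither theorem makes any hypothesis on the level or on the central character.

Both are deduced from a result on $\GL_n$. Let $K$ be an imaginary CM field with maximal totally real subfield $F$. Let $L/K$ be a solvable Galois extension of degree $d>1$ such that $L_{cm}=K$, and let $\tau$ be an involution of $L$ inducing complex conjugation on $K$. Put $E=L^{\tau}$. We consider unitary cuspidal automorphic representations $\pi$ of $\GL_n(\A_L)$, with $N=nd$ even, subject to two conditions:

\bigskip

\noindent (\textbf{Odd}) The exponents of $\pi$ lie in $\frac12+\Z$, we have $\pi^{\tau}\cong\pi^{\vee}$, and the Asai $L$-function $L(s,\pi,\As^-_{L/E})$ has a pole at $s=1$.

\medskip

\noindent (\textbf{Mult}) For each $i:K\hookrightarrow\C$, no element occurs more than twice in the multi-set $\coprod_{j|i}I_j(\pi)$, where $j$ runs over the embeddings of $L$ extending $i$.

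\bigskip

\begin{theorem}\label{general}
Suppose that $\pi$ satisfies \textup{(\textbf{Odd})} and \textup{(\textbf{Mult})}. Then $\Gal(L/K)$ is killed by $2$, and for each $i$ every element of $\coprod_{j|i}I_j(\pi)$ occurs exactly twice.
\end{theorem}

\begin{corollary}\label{smalln}
Suppose in addition that $L/K$ is cyclic and $n\leq 3$. Then $d=2$, the representation $\pi$ is regular, and $I_j(\pi)$ depends only on $j|_K$.
\end{corollary}

\begin{rem}
The conjecture remains open in general, even for $\GL_2$ over a complex cubic field. Two irregular types that it forbids there are out of our reach. One has weight one at the complex place and a discrete series at the real place; for this (\textbf{Mult}) fails. The other has weight greater than one at the complex place, and at the real place is the component of a Maass form of eigenvalue $1/4$; for this (\textbf{Odd}) fails.
\end{rem}

\subsection*{About the proof}

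Since $\pi$ is not cohomological, we transfer it to a group with a Shimura variety, where it becomes a non-degenerate limit of discrete series. For cohomological forms on $\GL_2$ this method is due to Harris-Soudry-Taylor \cite{HST}, who lift from an imaginary quadratic field to $\OP{GSp}_4$. It was extended to CM fields by Mok \cite{M1}, and is used for other quadratic extensions of totally real fields in \cite[section 2.7]{BCGP}. We use instead the automorphic induction $\Pi$ of $\pi$ to $\GL_N(\A_K)$, which descends to a unitary group. From coherent cohomology one obtains that the Hecke eigenvalues of $\Pi$ lie in a CM field $M$. From $p$-adic deformation one obtains Galois representations $R_p$ attached to $\Pi$, whose Hodge-Tate-Sen weights are known.

One cannot simply conjugate $\Pi$ by $\Aut(\C)$, as in the regular case. The infinity type of $\Pi$ does not record which embedding of $L$ contributes which exponent, and in the situation of theorem \ref{cubic} conjugating it gives no contradiction. We use all the primes $p$ instead. Suppose that $R_p$ is induced from a representation $\rho$ of the Galois group of $L$ with the same field of traces. Then Hodge-Tate-Sen weights of $\rho$ agree at any two embeddings of $L$ that are conjugate over the relevant completion of $M$. Since $M$ is CM, it is linearly disjoint from $L$ over $K$, and so every element of $\Gal(L/K)$ is a Frobenius element over $M$. This forces the weights of $R_p$ to repeat. At no point do we need to match the individual weights of $\rho$ with those of $\pi$. The principle that CM coefficients impose symmetries on Hodge-Tate weights is taken from \cite{P} and \cite{PT}.

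To construct $\rho$ we compare $\pi$ with a quadratic twist, as do Taylor \cite{T}, Berger-Harcos \cite{BH} and Mok \cite[section 5.2]{M1}. Their arguments rest on irreducibility results in dimension two. We avoid these by choosing the twist to be ramified at just one of the places of $L$ above an auxiliary place of $K$.

\subsection*{On the use of the endoscopic classification}

The results quoted in section 2 depend on the endoscopic classification for quasi-split unitary groups \cite{M2}. The results left unproved there are supplied by \cite{AGIKMS}, together with the twisted weighted fundamental lemma, for which we refer to the recent preprint \cite{HD}.

\subsection*{Organization of the paper}

Section 2 collects what we need on weakly regular representations over CM fields. In section 3 we lift $\pi$ to $\GL_N(\A_K)$ and construct $\rho$. The theorems above are proved in section 4.

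\begin{notation}
We write $G_L$ for the absolute Galois group of a number field $L$, and $\Frob_u$ for a geometric Frobenius element at $u$. Hecke characters of finite order are also regarded as Galois characters. The quadratic character attached to a quadratic extension $L/E$ is $\epsilon_{L/E}$. We write $\As^+_{L/E}$ for tensor induction, and put $\As^-_{L/E}=\As^+_{L/E}\otimes\epsilon_{L/E}$. All $L$-functions are partial $L$-functions. We shall use Shahidi's theorem \cite[theorems 5.1 and 5.2]{Sh}: the Rankin-Selberg and Asai $L$-functions of unitary cuspidal representations do not vanish at $s=1$.

Let $\rho:G_L\to\GL_n(\barQp)$ be continuous. For $j:L\hookrightarrow\barQp$, let $\HT_j(\rho)$ be the multi-set of the $n$ Hodge-Tate-Sen weights of $\rho$ at $j$. For $\gamma\in\Gal(\barQp/\Q_p)$, let $\gamma\rho$ be the representation obtained by applying $\gamma$ to the matrix entries. By transport of structure,
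\begin{equation}\label{transport}
\HT_{\gamma j}(\gamma\rho)=\gamma\big(\HT_j(\rho)\big).
\end{equation}
For a subfield $K\subset L$ and $i:K\hookrightarrow\barQp$, one has
\begin{equation}\label{induced}
\HT_i(\Ind_L^K\rho)=\coprod_{j|i}\HT_j(\rho).
\end{equation}
\end{notation}

\section{Weakly regular representations over CM fields}

In this section $K$ is an imaginary CM field, $F$ is its maximal totally real subfield, and $N$ is even. Following Fakhruddin-Pilloni \cite[section 9]{FP}, we call a conjugate self-dual cuspidal automorphic representation $\Pi$ of $\GL_N(\A_K)$ \emph{weakly regular and odd} if:
\begin{enumerate}
\item its exponents lie in $\frac12+\Z$;
\item no element occurs more than twice in any $I_i(\Pi)$;
\item $L(s,\Pi,\As^-_{K/F})$ has a pole at $s=1$.
\end{enumerate}

\subsection{Galois representations}

The representations in the next theorem are obtained from the work of Goldring-Koskivirta \cite{GK} and Pilloni-Stroh \cite{PS}; see \cite[section 9]{FP}. The statement, including the weights, is part of \cite[theorem 6.11.2]{BP}.

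\begin{theorem}\label{galois}
Let $\Pi$ be weakly regular and odd. For each prime $p$ and each isomorphism $\iota:\barQp\cong\C$ there is a continuous semi-simple representation $R_{\Pi,\iota}:G_K\to\GL_N(\barQp)$ with the following properties.
\begin{enumerate}
\item If $v\nmid p$ and $\Pi_v$ is unramified, then $R_{\Pi,\iota}$ is unramified at $v$. The eigenvalues of $\iota R_{\Pi,\iota}(\Frob_v)$ are the Satake parameters of $\Pi_v\otimes|\det|_v^{(1-N)/2}$.
\item For $i:K\hookrightarrow\C$, the multi-set $\HT_{\iota^{-1}i}(R_{\Pi,\iota})$ consists of the integers $\frac{N-1}{2}-a$, with $a\in I_i(\Pi)$.
\end{enumerate}
\end{theorem}

\subsection{The field of Hecke eigenvalues}

The following is a case of the results of Blasius-Harris-Ramakrishnan \cite{BHR}. We recall the argument, since it is essential for us that the field is CM.

\begin{proposition}\label{hecke}
Let $\Pi$ be weakly regular and odd. There is a number field $M_\Pi\subset\C$, totally real or CM, with the following property. For all $p$ and $\iota$, and all $\gamma\in\Gal(\barQp/\Q_p)$ fixing $\iota^{-1}(M_\Pi)$ pointwise, we have $\gamma R_{\Pi,\iota}\cong R_{\Pi,\iota}$.
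\end{proposition}

\begin{proof}
By \cite[theorem 9.6]{FP}, which is an application of \cite{M2}, $\Pi$ is the base change of a cuspidal representation $\sigma$ of the quasi-split unitary group $\U(N)$ over $F$, whose archimedean components are discrete series or non-degenerate limits of discrete series. Let $\GU(N)$ be the similitude group over $\Q$, with rational similitude factor $\nu$. By \cite{LS}, $\sigma$ occurs in the restriction of a cuspidal representation $\widetilde{\sigma}$ of $\GU(N)$. After twisting by a power of $|\nu|$, we may assume that the central character of $\widetilde{\sigma}$ is algebraic.

The Shimura variety of $\GU(N)$ has signature $(N/2,N/2)$ at every real place, so it is defined over $\Q$. We use three facts on the interior cohomology of its automorphic vector bundles (\cite[section 2 and theorem 5.3]{Ha}, \cite{BHR}).

\smallskip
(a) The finite part of $\widetilde{\sigma}$ occurs in the interior cohomology of some automorphic vector bundle.

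(b) These cohomology groups are finite dimensional at each level. The group $\Aut(\C)$ permutes the bundles, with finite orbits, and permutes their interior cohomology groups semi-linearly and Hecke equivariantly.

(c) Every system of Hecke eigenvalues in interior cohomology belongs to an automorphic form that is square-integrable up to a power of $|\nu|$.
\smallskip

Let $\mathcal{H}$ be the tensor product of the spherical Hecke algebras, with coefficients in $\Q$, of the groups $\U(N)(F_u)\cong\GL_N(F_u)$. Here $u$ runs over the places of $F$ that split in $K$, outside a sufficiently large finite set. Let $\lambda:\mathcal{H}\to\C$ be the system of eigenvalues of $\sigma$, and let $M_\Pi$ be the field generated by its values. By (a) and (b), $\lambda$ has finitely many conjugates under $\Aut(\C)$, so $M_\Pi$ is a number field.

For $h\in\mathcal{H}$ put $h^*(g)=h(g^{-1})$. Since $\nu$ is trivial on $\U(N)$, (b) and (c) show that each conjugate $\alpha\circ\lambda$, with $\alpha\in\Aut(\C)$, comes from a unitary representation. Hence
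\[
\overline{\alpha(\lambda(h))}=\alpha(\lambda(h^*))=\alpha\big(\overline{\lambda(h)}\big).
\]
Thus complex conjugation preserves $M_\Pi$ and commutes with all its embeddings, i.e. $M_\Pi$ is totally real or CM.

For almost all places $v$ of $K$ split over $F$, the number $\iota\tr R_{\Pi,\iota}(\Frob_v)$ is the eigenvalue of the double coset of $\OP{diag}(\varpi_v,1,\dots,1)$, so it lies in $M_\Pi$. These places have density one. The assertion on $\gamma$ now follows from the theorems of Chebotarev and Brauer-Nesbitt.
\end{proof}

\section{Automorphic induction and quadratic twists}

We return to the setting of theorem \ref{general}, and put $A=\Gal(L/K)$. The group generated by $A$ and $\tau$ fixes $F$ and has order at least $2d=[L:F]$. Hence $L/F$ is Galois, with group $A\cup A\tau$.

\subsection{Lifting to $\GL_N(\A_K)$}

We first make some choices. Let $\ell_0$ and $\ell$ be distinct rational primes that split completely in $L$, and above which $\pi$ is unramified. Choose places $w_0|\ell_0$ and $w|\ell$ of $L$, and let $v_0$ and $v$ be the places of $K$ below them.

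By weak approximation there is a quadratic Hecke character $\theta$ of $E$ that is ramified at the place below $w$, and unramified at all other places above $\ell_0\ell$. Put $\eta=\theta\circ\Norm_{L/E}$. The only places above $\ell_0\ell$ at which $\eta$ ramifies are $w$ and $\tau w$, and $\tau w$ does not lie above $v$. Define $\eta_0$ in the same way, with $w_0$ in place of $w$.

The characters $\eta$ and $\eta_0$ are quadratic, invariant under $\tau$, and trivial on $\A_E^\times$ and on $L_\infty^\times$. Twisting by them therefore preserves the exponents, the relation $\pi^\tau\cong\pi^\vee$, and the Asai $L$-functions for $L/E$. In proving theorem \ref{general} we may thus replace $\pi$ by $\pi\otimes\eta_0$, and we do so from now on. Then both $\pi$ and $\pi\otimes\eta$ satisfy (\textbf{Odd}) and (\textbf{Mult}), and each is ramified at exactly one place above $v_0$.

Write $L/K$ as a tower of cyclic extensions of prime degree. Applying automorphic induction \cite{AC,He} at each step, we obtain automorphic representations of $\GL_N(\A_K)$:
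\[
\Pi=\AI_L^K(\pi),\qquad \Pi'=\AI_L^K(\pi\otimes\eta).
\]
Note that $\Pi$ is unramified above $\ell$.

\begin{proposition}\label{lift}
The representations $\Pi$ and $\Pi'$ are cuspidal, conjugate self-dual, and weakly regular and odd. For each $i:K\hookrightarrow\C$ we have
\[
I_i(\Pi)=I_i(\Pi')=\coprod_{j|i}I_j(\pi).
\]
\end{proposition}

\begin{proof}
It suffices to treat $\Pi$. At each step of the tower, the representation being induced is ramified at exactly one place above $v_0$. The Galois group of that step acts freely on these places, so no non-trivial element of it fixes the representation. Hence the induction is cuspidal at each step. The formula for the exponents is the compatibility of automorphic induction with archimedean parameters. Conjugate self-duality follows from $\pi^\tau\cong\pi^\vee$.

It remains to find the pole. As in \cite[proposition 5.1]{M1}, we factor the $L$-function and apply Shahidi's theorem. The representation of the $L$-group of $\OP{Res}_{L/F}\GL_n$ induced from the standard one is a sum $\bigoplus_g V_g$ of $n$-dimensional spaces, indexed by $g\in\Gal(L/F)$. The representation giving $\As^+_{K/F}$ of $\Pi$ is
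\[
\Big(\bigoplus_{g\in A}V_g\Big)\otimes\Big(\bigoplus_{h\in A\tau}V_h\Big)=\bigoplus_{g\in A,\,h\in A\tau}V_g\otimes V_h .
\]
The group $\Gal(L/F)$ permutes the summands through left translation of the unordered pairs $\{g,h\}$. The orbits are indexed by the sets $\{t,t^{-1}\}$, where $t=g^{-1}h\in A\tau$. The stabilizer of $\{1,t\}$ is $\{1,t\}$ if $t^2=1$, and is trivial otherwise. If $t^2=1$, the restriction of $\epsilon_{K/F}$ to $G_{L^t}$ is $\epsilon_{L/L^t}$. Consequently
\begin{equation}\label{factor}
L(s,\Pi,\As^-_{K/F})=\prod_{\substack{t\in A\tau\\ t^2=1}}L(s,\pi,\As^-_{L/L^t})\prod_{\substack{\{t,t^{-1}\}\subset A\tau\\ t^2\neq1}}L(s,\pi\times\pi^t).
\end{equation}
The factor with $t=\tau$ has a pole at $s=1$ by (\textbf{Odd}), and no factor vanishes there.
\end{proof}

\subsection{Quadratic twists}

Fix a prime $p\neq\ell$ and $\iota:\barQp\cong\C$. Let $R=R_{\Pi,\iota}$ and $R'=R_{\Pi',\iota}$ be the representations of theorem \ref{galois}.

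\begin{proposition}\label{separate}
There is a continuous representation $\rho:G_L\to\GL_n(\barQp)$ such that:
\begin{enumerate}
\item $R'\cong\Ind_L^K\rho$;
\item if $\gamma\in\Gal(\barQp/\Q_p)$ and $\gamma R'\cong R'$, then $\gamma\rho\cong\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $s\in A$ define a character of $G_L$ by $\eta_s(g)=\eta(\tilde s g\tilde s^{-1})$, where $\tilde s\in G_K$ lifts $s$. Among the places above $v$, this character is ramified exactly at $s^{-1}w$. Put
\[
H=\bigcap_{s\in A}\ker\eta_s,\qquad J=G_L\cap\ker R .
\]
Both are normal subgroups of $G_K$. Since $R$ is unramified at $v$, the group $J$ contains the inertia groups at all places of $L$ above $v$. Hence the map
\begin{equation}\label{onto}
(\eta_s)_{s\in A}:J/(J\cap H)\longrightarrow\{\pm1\}^A
\end{equation}
is an isomorphism.

Let $u$ be a place of $L$ of degree one over $K$, outside a sufficiently large finite set $S$. The place of $K$ below $u$ splits completely in $L$. The Satake parameters of $\Pi$ there are those of the $\pi_{su}$, for $s\in A$, and similarly for $\Pi'$. So for $g=\Frob_u$, the eigenvalues of $R(g)$ can be labelled as $\alpha_{s,m}$, with $s\in A$ and $1\leq m\leq n$, in such a way that
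\begin{equation}\label{traces}
\tr R'(g)=\sum_{s\in A}\eta_s(g)\sum_{m=1}^n\alpha_{s,m}.
\end{equation}
These Frobenius elements are dense in the Galois group of the maximal extension of $L$ unramified outside $S$. We draw two consequences.

First, $\tr R'=\tr R$ on the open subgroup $H$. The restrictions of $R$ and $R'$ to $H$ are semi-simple, so they are isomorphic. In particular $R'$ is trivial on $J\cap H$.

Second, let $g\in J$, and write it as a limit of Frobenius elements as above. Along this sequence the characteristic polynomials under $R$ tend to $(X-1)^N$, so all the $\alpha_{s,m}$ tend to $1$. The characters $\eta_s$ are locally constant. Passing to the limit in \eqref{traces} gives
\[
\tr R'(g)=n\sum_{s\in A}\eta_s(g)\qquad(g\in J).
\]

Thus $R'|_J$ factors through the finite group in \eqref{onto}, and its character is $n\sum_s\eta_s$. The characters $\eta_s|_J$ are distinct by \eqref{onto}. So the space of $R'$ is a direct sum $\bigoplus_{s\in A}W_s$, where $W_s$ is the $\eta_s$-eigenspace of $J$ and has dimension $n$. Since $J$ is normal in $G_K$, the group $G_K$ permutes the $W_s$ as it permutes the $\eta_s$. This action is transitive, and the stabilizer of each $W_s$ is $G_L$. Let $\rho$ be the representation of $G_L$ on $W_1$. Then $R'\cong\Ind_L^K\rho$.

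Finally, $\eta$ takes values in $\{\pm1\}$, so $\gamma\rho$ is the $\eta$-eigenspace of $J$ in $\gamma R'$. Any isomorphism $\gamma R'\cong R'$ therefore carries $\gamma\rho$ to $\rho$.
\end{proof}

\section{Main theorems}

\subsection{The case of $\GL_n$}

\begin{proof}[Proof of theorem \ref{general}]
Fix $i:K\hookrightarrow\C$ and an element $s\in A$ of order $e$. We show that every multiplicity in $I_i(\Pi')=\coprod_{j|i}I_j(\pi)$ is divisible by $e$. These multiplicities are at most two and $A$ is non-trivial, so this proves the theorem.

Extend $i$ to $j_0:L\hookrightarrow\C$. Let $M$ be the compositum of $i(K)$ and the field $M_{\Pi'}$ of proposition \ref{hecke}. It is a CM field. So $j_0(L)\cap M$ is a CM subfield of $j_0(L)$ containing $i(K)$, and it equals $i(K)$ because $L_{cm}=K$. Hence, putting $M'=j_0(L)M$, the embedding $j_0$ identifies $\Gal(M'/M)$ with $A$.

By the Chebotarev density theorem there is a prime $\mathfrak{P}$ of $M'$, of residue characteristic $p\neq\ell$, whose decomposition group over $M$ is generated by $s$. Choose $\iota:\barQp\cong\C$ such that $\iota^{-1}|_{M'}$ induces $\mathfrak{P}$, and put $j_1=\iota^{-1}j_0$. There is then an element $\gamma\in\Gal(\barQp/\Q_p)$ that fixes $\iota^{-1}(M)$ pointwise and satisfies $\gamma j_1=j_1s$.

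By proposition \ref{hecke} we have $\gamma R'\cong R'$. Let $\rho$ be as in proposition \ref{separate}, so that $\gamma\rho\cong\rho$. The embeddings of $L$ extending $\iota^{-1}i$ are the $j_1t$ with $t\in A$, and by \eqref{induced},
\begin{equation}\label{union}
\HT_{\iota^{-1}i}(R')=\coprod_{t\in A}\HT_{j_1t}(\rho).
\end{equation}
By theorem \ref{galois} all these weights are integers, so they are fixed by $\gamma$. Now \eqref{transport} gives
\[
\HT_{j_1st}(\rho)=\HT_{\gamma j_1t}(\gamma\rho)=\HT_{j_1t}(\rho)\qquad(t\in A).
\]
The terms of \eqref{union} are thus constant on the cosets $\langle s\rangle t$, each of which has $e$ elements. So every multiplicity in $\HT_{\iota^{-1}i}(R')$ is divisible by $e$. By theorem \ref{galois} again, the same holds for $I_i(\Pi')$.
\end{proof}

\begin{proof}[Proof of corollary \ref{smalln}]
By theorem \ref{general} we have $d=2$. Let $j$ and $j'$ be the two embeddings above $i$. Every element of $I_j(\pi)\sqcup I_{j'}(\pi)$ occurs exactly twice, so $I_j(\pi)$ and $I_{j'}(\pi)$ have the same elements of multiplicity one. If either has no repeated element, they are equal and we are done.

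Otherwise, as $n\leq3$, each has exactly one repeated element. By Weil's theorem, applied to the square of the central character of $\pi$, the two multi-sets have the same sum. So the repeated elements coincide, and this contradicts (\textbf{Mult}).
\end{proof}

\subsection{The case of $\GL_2$}

To make a form on $\GL_2$ conjugate self-dual we base change and twist, as in Blasius-Rogawski \cite{BR}. Our quadratic extension is not CM, so we include a proof of the standard lemma that provides the twisting character.

\begin{lemma}\label{extend}
Let $L/E$ be a quadratic extension of number fields. Let $\xi$ be a Hecke character of $E$ of finite order that is trivial on $E_\infty^\times$. Then $\xi$ is the restriction to $\A_E^\times$ of a Hecke character of $L$ of finite order.
\end{lemma}

\begin{proof}
Let $\tau$ generate $\Gal(L/E)$. Choose an open subgroup $U_0\subset\widehat{\mathcal{O}}_L^\times$ such that $\xi$ is trivial on $U_0\cap\A_E^\times$. Let $\mathcal{E}$ be the group of units of $L$ that lie in $U_0$ and have norm one to $E$. Then $\mathcal{E}^2$ has finite index in the group of all units of norm one. By Chevalley's theorem \cite{Che}, there is a $\tau$-stable open subgroup $U\subset U_0$ such that every unit of norm one lying in $U$ belongs to $\mathcal{E}^2$.

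Suppose that $x\in\A_E^\times$ has the form $x=\alpha uz$, with $\alpha\in L^\times$, $u\in U$ and $z\in L_\infty^\times$. Then $\alpha/\tau(\alpha)=\tau(uz)/(uz)$ is a unit of norm one lying in $U$. So it equals $\varepsilon^2=\varepsilon/\tau(\varepsilon)$ for some $\varepsilon\in\mathcal{E}$. It follows that $\beta=\alpha/\varepsilon$ lies in $E^\times$, and that the finite part of $x/\beta$ lies in $U_0\cap\A_E^\times$. Hence $\xi(x)=1$.

Thus $\xi$ factors through the image of $\A_E^\times$ in the finite abelian group $\A_L^\times/L^\times UL_\infty^\times$, and it extends to a character of that group.
\end{proof}

\begin{proof}[Proof of theorems \ref{cubic} and \ref{quadratic}]
In theorem \ref{cubic}, put $F=\Q$ and $K=\Q(\sqrt{\OP{disc}E})$. This field is imaginary quadratic, and $L=EK$ is cyclic of degree $3$ over $K$. In theorem \ref{quadratic}, put $K=F(\sqrt{-1})$, so that $L=EK$ has degree $2$ over $K$. In both cases $E$ is neither totally real nor CM, so $L$ is not CM. As $[L:K]$ is prime, $L_{cm}=K$. The generator $\tau$ of $\Gal(L/E)$ induces complex conjugation on $K$. For $i:K\hookrightarrow\C$, restriction identifies the embeddings of $L$ above $i$ with the embeddings of $E$ above $i|_F$.

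Suppose that $\pi$ is a counterexample to one of the two theorems. Its central character $\omega$ is algebraic. Since $E$ has a real place, $\omega$ is the product of a character of finite order and a power of the norm. After twisting $\pi$ by a power of $|\det|$, we may assume that $\omega$ has finite order. Then $\pi$ is unitary and $I_j(\pi)=\{a_j,-a_j\}$, where the numbers $a_j\geq0$ are congruent to each other modulo $\Z$. One of them is zero, so all are integers. By Clozel's purity lemma \cite[lemme 4.9]{Cl}, $a_j=a_{\bar j}$. All the weights $2a_j+1$ are odd, and the real components are discrete series or limits of discrete series. Hence
\begin{equation}\label{sign}
\omega_w(-1)=-1\quad\text{for every real place $w$ of $E$.}
\end{equation}

For a real place $v$ of $F$, let $I(v)$ be the union of the $I_j(\pi)$ over the embeddings $j$ of $E$ above $v$. That $\pi$ is a counterexample means the following.
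\begin{enumerate}
\item In theorem \ref{cubic}, $I(v)=\{0,0,a,a,-a,-a\}$ with $a>0$.
\item In theorem \ref{quadratic}, each $I(v)$ has the form $\{a,-a,a',-a'\}$ with $a\geq a'\geq 0$ and $a>0$. For some $v$ we have $a'=0$.
\end{enumerate}
In both cases no element occurs more than twice in any $I(v)$.

The base change $\pi_L$ of $\pi$ to $L$ is cuspidal. For otherwise it would be a sum of two algebraic Hecke characters of $L$. By Weil's theorem $a_j$ would then depend only on $j|_F$, contrary to (1) or (2).

Extend $\epsilon_{K/F}$ to a unitary Hecke character $\chi_0$ of $K$. Its archimedean components restrict to the sign character on $\R^\times$, so its exponent $c_i$ at each $i:K\hookrightarrow\C$ lies in $\frac12+\Z$. The restriction of $\chi_0\circ\Norm_{L/K}$ to $\A_E^\times$ is $\epsilon_{K/F}\circ\Norm_{E/F}=\epsilon_{L/E}$. By \eqref{sign}, the character $\omega^{-1}\epsilon_{L/E}$ is trivial on $E_\infty^\times$. By lemma \ref{extend} it extends to a Hecke character $\chi_1$ of $L$ of finite order. Put
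\[
\chi=\chi_1\cdot(\chi_0\circ\Norm_{L/K}),\qquad \widetilde{\pi}=\pi_L\otimes\chi .
\]
Then $\chi|_{\A_E^\times}=\omega^{-1}$. Hence $\chi\chi^\tau=\omega^{-1}\circ\Norm_{L/E}$, and so $\widetilde{\pi}^\tau\cong\widetilde{\pi}^\vee$.

On Satake parameters, $\As^+_{L/E}$ of $\pi_L$ is $\Sym^2\pi\oplus\omega\epsilon_{L/E}$, and twisting by $\chi$ multiplies this by $\chi|_{\A_E^\times}$. Therefore
\[
L(s,\widetilde{\pi},\As^-_{L/E})=\zeta_E(s)\,L(s,\Ad\pi\otimes\epsilon_{L/E}).
\]
The last factor equals $L(s,\pi\times(\pi^\vee\otimes\epsilon_{L/E}))/L(s,\epsilon_{L/E})$, so it does not vanish at $s=1$. Thus the left hand side has a pole there. Finally, for $i:K\hookrightarrow\C$ above $v$, we have
\[
\coprod_{j|i}I_j(\widetilde{\pi})=c_i+I(v)\subset\tfrac12+\Z .
\]
So $\widetilde{\pi}$ satisfies (\textbf{Odd}) and (\textbf{Mult}), and theorem \ref{general} applies to it.

In case (1) the group $\Gal(L/K)$ has order three. In case (2), at a place $v$ with $a'=0$, the element $c_i+a$ occurs only once. Each of these contradicts theorem \ref{general}.
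\end{proof}

\end{document}
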